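\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\clo}{cl}
\DeclareMathOperator{\PG}{PG}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{Separating Polymatroids from Matroid Rank Sums\\ via Twisted Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
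Nonnegative combinations of matroid rank functions, known as matroid rank sums, form a broad and algorithmically convenient class of increasing submodular functions. In 2013, Devanur, Dughmi, Schwartz, Sharma, and Singh asked how well this class approximates an arbitrary increasing submodular function on $n$ elements. A factor of $O(\sqrt n\log n)$ always suffices, while the known lower bounds were constants.

We show that the answer is polynomial in $n$. We construct an explicit linear polymatroid for which every approximation by a matroid rank sum loses a factor of $\Omega(n^{1/35})$. For integer-valued polymatroids whose elements have rank at most $k$, we determine the worst-case factor up to a constant: it is $\Theta(k)$.

The construction starts from the tensor product of a submodular function and a coverage function, due to B\'erczi, Geh\'er, Imolay, Lov\'asz, Maga, and Schwarcz, and twists it by a collineation of a finite projective space. We then prove a linear inequality that holds for all matroids and that the twisted product violates by a polynomial factor.
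\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The increasing submodular functions on a finite set that vanish on the empty set, called \emph{polymatroid functions}, form a polyhedral cone. The study of this cone goes back to Edmonds~\cite{edmonds}, and Nguyen~\cite{nguyen} showed that the rank function of a connected matroid spans one of its extreme rays. If the ground set may be enlarged, then matroids account for all integer points of the cone: by a theorem of Helgason~\cite{helgason}, each of them arises from a matroid by grouping elements. On a fixed ground set, matroids generate only a proper subcone. Its members are called \emph{matroid rank sums}, and they include coverage functions and weighted matroid rank functions.

How much smaller is this subcone? We say that $g$ \emph{$\alpha$-approximates} $\varphi$ if $g(X)\le\varphi(X)\le\alpha\cdot g(X)$ for every set $X$. Devanur, Dughmi, Schwartz, Sharma, and Singh~\cite{ddsss} compared several classes of submodular functions in this sense. The first of the two main questions they left open asks for the factor within which matroid rank sums approximate all polymatroid functions on $n$ elements. They noted that the factor is bounded away from $1$, and that a result of Goemans, Harvey, Iwata, and Mirrokni~\cite{ghim} gives the upper bound $O(\sqrt n\log n)$. The best lower bound we are aware of is $1+1/e\approx1.368$, due to Dobzinski, Feige, Feldman, and Paes Leme~\cite[Appendix~F]{dffp}. In particular, it was open whether a constant factor always suffices.

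The usual route to polynomial lower bounds of this kind is closed here. For coverage functions, one uses that they have short approximate descriptions~\cite{bdfknr}, whereas the matroids of Balcan and Harvey~\cite{bh} do not. These examples are themselves matroids, so they say nothing about matroid rank sums.

\subsection{Our results and techniques}
\label{sec:our}

We prove that the worst-case factor grows polynomially. For every $n$, there is an explicit linear polymatroid function on $n$ elements that no matroid rank sum approximates within a factor smaller than $n^{1/35}/3000$ (Theorem~\ref{thm:main}). The matroids in the sum need not be representable, and there is no bound on their number. Thus the answer to the question of~\cite{ddsss} is $n^{\Theta(1)}$. We do not determine the optimal exponent.

In terms of the ranks of the elements, our bound is tight up to a constant. Let $\cC_\kappa$ be the cone generated by the integer-valued polymatroid functions in which every element has rank at most $\kappa$, so that $\cC_1$ consists of the matroid rank sums. For $\kappa\le k$, the worst-case factor for approximating $\cC_k$ by $\cC_\kappa$ lies between $k/(136\kappa)$ and $k/\kappa$ (Theorem~\ref{thm:tight}). Moreover, for $\cC_\kappa$ to approximate all polymatroid functions on $n$ elements within a constant factor, it is necessary that $\kappa=\Omega(n^{1/35})$ and sufficient that $\kappa\ge2n^3$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:height}).

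Our starting point is the work of B\'erczi, Geh\'er, Imolay, Lov\'asz, Maga, and Schwarcz~\cite{coupling} on couplings and tensor products of submodular functions. They build a function on a product set by summing the values of one factor over fibers. In particular, they show that every polymatroid function has a tensor product with every coverage function. We apply this to a matroid $\rho$ on a projective space and to the coverage function that assigns to each integer $t$ the interval $\{t,\dots,t+k-1\}$. Think of $t$ as time. In the product, each point has rank $k$, and moving a line forward by one time step adds only the $\rho$-rank of the line to its span.

This product is still a matroid rank sum, because it splits along the time coordinate. In Section~\ref{sec:twist}, we remove that coordinate: we identify the pair $(x,t)$ with the point $\gamma^tx$, where $\gamma$ is a collineation. The resulting function is at most the product on rectangles and agrees with it on long pieces of most orbits (Theorem~\ref{thm:twist}).

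In Section~\ref{sec:inequality}, we show that matroids cannot imitate this behavior. A matroid that does so must have small rank on the union of many consecutive images of a typical line. Since ranks are integers, most steps then add nothing at all to the span of the moving line. Now follow a whole plane. The few lines that do gain rank at a given step cannot be concentrated in this plane, since every line lies in many planes. Their effect is then repaired by the other lines of the plane. As a result, the first few images of a plane span nearly all points of many later ones (Theorem~\ref{thm:span}). This gives a linear inequality for $\cC_\kappa$ (Corollary~\ref{cor:ineq}), which the twisted product violates.

\subsection{Related work and motivation}
\label{sec:related}

\paragraph{Optimization and mechanism design.}
Calinescu, Chekuri, P\'al, and Vondr\'ak~\cite{ccpv} obtained the ratio $1-1/e$ for maximizing a matroid rank sum under a matroid constraint before this ratio was known for general polymatroid functions. Dughmi, Roughgarden, and Yan~\cite{dry} gave a truthful-in-expectation mechanism with the same ratio for combinatorial auctions with such valuations. For general submodular valuations, Dughmi and Vondr\'ak~\cite{dv} ruled out such mechanisms in the value oracle model. Their separation concerns the number of queries. Ours concerns the functions themselves and involves no computational restriction.

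\paragraph{Approximation by other classes.}
Coverage functions cannot approximate all polymatroid functions within $o(n^{1/3}/\log^2n)$~\cite{ddsss}. Gross substitutes valuations cannot do so within $o(\log n/\log\log n)$~\cite{dffp}. Neither result applies to matroid rank sums, which properly contain the first class and are not contained in the second.

\paragraph{Products and rank inequalities.}
A polymatroid function that has a polymatroid tensor product with $U_{2,3}$ satisfies Ingleton's inequality~\cite[Section~3.3.3]{coupling}. Inequalities of that type separate linear polymatroids from general matroids. The inequality of Section~\ref{sec:inequality} works in the opposite direction, as it holds for all matroids and fails for a linear polymatroid.

\paragraph{Codes and low-degree testing.}
Bundling the symbols of a code along the orbits of a linear map is the folding operation used by Guruswami and Rudra~\cite{gr} for Reed--Solomon codes. Our function comes from a Reed--Muller code in the same way, with overlapping bundles. The repair step is modeled on self-correction along lines and planes in low-degree testing~\cite{rs,razsafra}. No result on codes is needed in the proofs.

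\subsection{Organization}
\label{sec:org}

Section~\ref{sec:prelim} collects definitions and two standard sampling estimates. The twisted product is constructed in Section~\ref{sec:twist}. Section~\ref{sec:inequality}, which is independent of Section~\ref{sec:twist} apart from notation, proves the inequality for matroids. The two are combined in Section~\ref{sec:approx}, and Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation.}
For a positive integer $k$, we write $[k]\coloneqq\{0,1,\dots,k-1\}$; note that this set starts at $0$. For $I,J\subseteq\bZ$, let $I+J\coloneqq\{i+j\mid i\in I,\ j\in J\}$. The \emph{density} of a subset $Q$ in a finite set $\Omega$ is $|Q|/|\Omega|$. Random points, lines, and planes are always chosen uniformly. We identify a singleton with its element. Given a permutation $\gamma$ of a set $S$, a subset $Y\subseteq S$, and a finite set $I\subseteq\bZ$, we define
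\[
Y\circ I\coloneqq\bigcup_{t\in I}\gamma^tY.
\]
Clearly, $(Y\circ I)\circ J=Y\circ(I+J)$.

\paragraph{Polymatroid functions.}
Let $S$ be a finite set. A function $\varphi\colon2^S\to\bR$ is a \emph{polymatroid function} if $\varphi(\emptyset)=0$, it is increasing, and $\varphi(X)+\varphi(Y)\ge\varphi(X\cap Y)+\varphi(X\cup Y)$ for all $X,Y\subseteq S$. It is a \emph{$k$-polymatroid function} if also $\varphi(x)\le k$ for all $x\in S$. It is \emph{linear} if there are subspaces $V_x$ of a vector space with $\varphi(X)=\dim\sum_{x\in X}V_x$ for all $X$.

We write $\varphi(Y\mid X)\coloneqq\varphi(X\cup Y)-\varphi(X)$, which is decreasing in $X$. The set $X$ \emph{spans} $Y$ if $\varphi(Y\mid X)=0$, and $\clo(X)$ denotes the set of elements spanned by $X$. By submodularity, $X$ spans $\clo(X)$, and $Y\subseteq\clo(X)$ implies $\clo(Y)\subseteq\clo(X)$. We use the following fact from~\cite{edmonds}.

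\begin{prop}[Edmonds]\label{prop:edmonds}
If $\varphi$ is a polymatroid function and $\kappa\ge0$, then the function $X\mapsto\min\{\varphi(T)+\kappa|X\setminus T|\mid T\subseteq X\}$ is a $\kappa$-polymatroid function.
\end{prop}

\paragraph{Matroid rank sums.}
For a positive integer $\kappa$, let $\cC_\kappa$ denote the set of nonnegative combinations of integer-valued $\kappa$-polymatroid functions on the ground set under consideration. Matroid rank functions are precisely the integer-valued $1$-polymatroid functions, so $\cC_1$ is the cone of matroid rank sums. Some authors allow weighted rank functions in the sum. This gives the same cone, since for weights $w\ge0$ the weighted rank of $X$ equals $\int_0^\infty r(\{x\in X\mid w(x)>\lambda\})\,\mathrm{d}\lambda$. Restricting a member of $\cC_\kappa$ to a subset of the ground set gives a member of $\cC_\kappa$.

\paragraph{Projective spaces.}
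Let $\PG(m,q)$ be the projective space of dimension $m\ge2$ over $\bF_q$. Lines and planes are regarded as sets of points. Each line has $q+1$ points, and each point of a plane lies on $q+1$ lines of that plane. A \emph{collineation} is a permutation of the points that maps lines onto lines, and hence planes onto planes. A \emph{flag} is a pair $(x,\ell)$ consisting of a line $\ell$ and a point $x\in\ell$. In a uniformly random flag, both $x$ and $\ell$ are uniformly distributed.

\begin{lem}\label{lem:variance}
Let $Y$ be a random subset of size $c\ge2$ of a finite set $\Omega$, and assume that all two-element subsets of $\Omega$ are contained in $Y$ with the same probability. If $Q$ has density $\theta$ in $\Omega$, then $|Y\cap Q|/c$ has mean $\theta$ and variance at most $\theta/c$.
\end{lem}
\begin{proof}
By double counting, each pair lies in $Y$ with probability $c(c-1)/(|\Omega|(|\Omega|-1))$, and each element with probability $c/|\Omega|$. Hence $Z=|Y\cap Q|$ satisfies $\bE Z=c\theta$ and $\bE Z(Z-1)\le c^2\theta^2$, so its variance is at most $c\theta$.
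\end{proof}

The lemma applies with $c=q+1$ in two situations. In the first, $\Omega$ is the point set of a projective space and $Y$ is a random line. In the second, $\Omega$ is the set of lines through a fixed point $x$, and $Y$ consists of those that lie in a random plane through $x$.

\begin{lem}\label{lem:mixing}
The following hold in every projective space of dimension at least $2$ over $\bF_q$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item Let $\delta>0$, and let $Q$ be a set of points of density $\theta\le\delta/2$. The lines having more than $\delta(q+1)$ points in $Q$ have density at most $4\theta/(\delta^2(q+1))$.\label{it:lines}
\item Let $\cL$ be a set of lines of density $p\le1/16$. The points $x$ such that at least $1/8$ of the lines through $x$ belong to $\cL$ have density at most $256p/(q+1)$.\label{it:points}
\end{enumerate}
\end{lem}
\begin{proof}
Part~\ref{it:lines} follows from Lemma~\ref{lem:variance} and Chebyshev's inequality. For~\ref{it:points}, let $Q$ be the set of points in question and let $\theta$ be its density. For a random flag $(x,\ell)$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:variance} give
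\[
\frac\theta8\le\bP(x\in Q,\ \ell\in\cL)=p\theta+\bE\Bigl[\mathbf 1_{\ell\in\cL}\Bigl(\frac{|\ell\cap Q|}{q+1}-\theta\Bigr)\Bigr]\le\frac\theta{16}+\sqrt{\frac{p\theta}{q+1}}.
\]
Rearranging yields $\theta\le256p/(q+1)$.
\end{proof}

\section{Twisted products}
\label{sec:twist}

In this section we construct the functions that are hard to approximate. We first recall the ordinary product in Section~\ref{sec:ordinary}, and then twist it in Section~\ref{sec:twisted}. Throughout, $k$ is a positive integer and
\[
\psi(I)\coloneqq|I+[k]|\qquad\text{for finite }I\subseteq\bZ.
\]

\subsection{The ordinary product}
\label{sec:ordinary}

On the subsets of a finite set $T\subseteq\bZ$, the function $\psi$ is a coverage function: $\psi(I)$ counts the integers $\tau$ for which $I$ meets $A_\tau\coloneqq\{t\in T\mid\tau-t\in[k]\}$. Let $\rho$ be the rank function of a matroid on $S$. The tensor product of~\cite[Section~3.4]{coupling} is the function on the subsets of $S\times T$ given by
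\begin{equation}\label{eq:product}
(\rho\otimes\psi)(Z)=\sum_{\tau\in\bZ}\rho\bigl(\{x\in S\mid(x,t)\in Z\text{ for some }t\in A_\tau\}\bigr).
\end{equation}
It takes the value $\rho(Y)\cdot\psi(I)$ on every rectangle $Y\times I$.

Each term of~\eqref{eq:product} is the rank function of a matroid, obtained from $\rho$ by adding parallel copies and loops. Hence $\rho\otimes\psi$ is a matroid rank sum. Our aim is to keep its values on suitable rectangles while losing this decomposition.

\subsection{Twisting by a collineation}
\label{sec:twisted}

From now on, $S$ is the point set of $\PG(m,q)$. For a positive integer $d$ and $z\in\bF_q^{m+1}$, let $v(z)$ be the vector listing the values at $z$ of all monomials of degree $d$ in $m+1$ variables. Rescaling $z$ only rescales $v(z)$, so these vectors define a loopless matroid on $S$. We denote its rank function by $\rho_d$. If $z$ ranges over the image of a linear map $y\mapsto Ay$, then $v(z)$ depends linearly on the monomials of degree $d$ in the coordinates of $y$. Therefore
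\begin{equation}\label{eq:veronese}
\rho_d(\ell)\le d+1\quad\text{for each line $\ell$},\qquad\rho_d(W)\le\frac{(d+1)(d+2)}2\quad\text{for each plane $W$}.
\end{equation}

We call a sequence of integers $(a_0,\dots,a_m)$ a \emph{$(d,N)$-basis} if every element of $[N]$ is a sum of exactly $d$ of its members, with repetitions allowed. Given such a sequence and a generator $\xi$ of the multiplicative group of $\bF_q$, let $\gamma$ be the collineation induced by the diagonal matrix $\Gamma=\operatorname{diag}(\xi^{a_0},\dots,\xi^{a_m})$. The \emph{twisted product} of $\rho_d$ and $\psi$ is the function
\begin{equation}\label{eq:twisted}
\varphi(X)\coloneqq\rho_d(X\circ[k])\qquad\text{for }X\subseteq S.
\end{equation}
The sets $Y\circ I$ play the role of rectangles.

\begin{thm}\label{thm:twist}
Let $(a_0,\dots,a_m)$ be a $(d,N)$-basis, and let $q>N$. Then the function $\varphi$ in~\eqref{eq:twisted} is a linear $k$-polymatroid function with the following properties.
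\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $\varphi(Y\circ I)\le\rho_d(Y)\cdot\psi(I)$ for every $Y\subseteq S$ and every finite $I\subseteq\bZ$.\label{it:upper}
\item $\varphi(x\circ I)=\psi(I)$ whenever $x$ has no zero coordinate and $I+[k]\subseteq[N]$.\label{it:equal}
\end{enumerate}
\end{thm}
\begin{proof}
For a point $x$ represented by $z$, let $V_x$ be the span of the vectors $v(\Gamma^tz)$ for $t\in[k]$. Then $\varphi(X)=\dim\sum_{x\in X}V_x$, so $\varphi$ is a linear $k$-polymatroid function.

Replacing $z$ by $\Gamma z$ multiplies each monomial by a nonzero constant. Hence $\rho_d(\gamma Y)=\rho_d(Y)$ for every $Y$. The set $Y\circ(I+[k])$ is a union of $\psi(I)$ sets of the form $\gamma^tY$, and \ref{it:upper} follows by subadditivity.

To prove~\ref{it:equal}, for each $c\in[N]$ write $c=a_{i_1}+\dots+a_{i_d}$ and consider the monomial $M_c(z)=z_{i_1}\cdots z_{i_d}$. It satisfies $M_c(\Gamma^tz)=\xi^{ct}M_c(z)$. Let $z$ represent $x$. The matrix $(M_c(\Gamma^tz))_{t,c\in[N]}$ is obtained from the Vandermonde matrix with nodes $\xi^0,\dots,\xi^{N-1}$ by multiplying its columns by nonzero constants. The nodes are distinct because $N\le q-1$. Thus the vectors $v(\Gamma^tz)$ for $t\in[N]$ are linearly independent, and $\varphi(x\circ I)=\rho_d(x\circ(I+[k]))=|I+[k]|$.
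\end{proof}

\begin{rem}
The coupling of two polymatroid functions constructed in~\cite[Section~3.2]{coupling} is also at most the product on all rectangles, with equality on a distinguished family of them. As there, we do not need a full tensor product. Properties~\ref{it:upper} and~\ref{it:equal} are all that our lower bounds use about $\varphi$.
\end{rem}

\section{A rank inequality for matroids}
\label{sec:inequality}

In this section, $\gamma$ is an arbitrary collineation of $\PG(m,q)$, and we consider an arbitrary integer-valued polymatroid function on its point set $S$. The function need not be invariant under $\gamma$, nor related to the geometry in any other way. The next theorem says that if the rank of a moving line grows slowly, then a moving plane stays almost entirely within the span of its first few positions.

\begin{thm}\label{thm:span}
Let $j\le N$ be positive integers with $q\ge100jN$, and let $r$ be an integer-valued polymatroid function on $S$. Let $\ell$ be a random line, let $W$ be a random plane, and let $x$ be a random point of $W$. Set $\eps\coloneqq\bE\,r(\ell\circ[j])/j$. Then, for every $t\in[N]$,
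\[
\bP\bigl(\gamma^tx\notin\clo(W\circ[j])\bigr)\le16\eps.
\]
\end{thm}
\begin{proof}
We may assume that $\eps\le1/16$. First we replace each line by a subset whose span survives the loss of a few points.

\begin{cl}\label{cl:core}
There exist a set $P\subseteq S$ and, for every line $\ell$, a set $K(\ell)\subseteq\ell\cap P$ such that the following hold.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item Every $K'\subseteq K(\ell)$ with $|K(\ell)\setminus K'|\le(q+1)/j$ spans $K(\ell)$.\label{it:robust}
\item Every $y\in P$ belongs to $K(\ell)$ for at least half of the lines $\ell$ through $y$.\label{it:half}
\item The flags $(y,\ell)$ with $y\in P\setminus K(\ell)$ have density at most $\eps$ among all flags, and $S\setminus P$ has density at most $2\eps$ in $S$.\label{it:loss}
\end{enumerate}
\end{cl}
\begin{proof}
Start with $P=S$ and $K(\ell)=\ell$ for all $\ell$, and apply the following two operations as long as possible. If \ref{it:robust} fails for some $\ell$ and $K'$, replace $K(\ell)$ by $K'$; we say that the flags $(y,\ell)$ with $y\in K(\ell)\setminus K'$ are \emph{trimmed}. If \ref{it:half} fails for some $y\in P$, delete $y$ from $P$ and from every $K(\ell)$. The sets only shrink, so the process stops, and then \ref{it:robust} and \ref{it:half} hold.

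Since $r$ is integer-valued, the first operation decreases $r(K(\ell))$ by at least $1$. It is therefore applied to $\ell$ at most $r(\ell)$ times, and at most $(q+1)r(\ell)/j$ flags of $\ell$ are trimmed. As $r(\ell)\le r(\ell\circ[j])$, the trimmed flags have density at most $\eps$. At the end, every flag $(y,\ell)$ with $y\in P\setminus K(\ell)$ has been trimmed. Moreover, for each $y\notin P$, more than half of the flags at $y$ were trimmed before $y$ was deleted. This proves~\ref{it:loss}.
\end{proof}

We call a line $\ell$ a \emph{jump} if $K(\ell)$ is not spanned by $K(\gamma^{-1}\ell)\cup\dots\cup K(\gamma^{-j}\ell)$.

\begin{cl}\label{cl:jump}
The jumps have density at most $\eps$ among all lines.
\end{cl}
\begin{proof}
Fix a line $\ell$, and write $K_i\coloneqq K(\gamma^i\ell)$ for $i\in\bZ$. By monotonicity and submodularity,
\[
r(\ell\circ[j])\ge\sum_{i\in[j]}r(K_i\mid K_0\cup\dots\cup K_{i-1})\ge\sum_{i\in[j]}r(K_i\mid K_{i-j}\cup\dots\cup K_{i-1}).
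\]
By integrality, the $i$th term of the last sum is at least $1$ if $\gamma^i\ell$ is a jump. If $\ell$ is random, then so is each $\gamma^i\ell$. Taking expectations proves the claim.
\end{proof}

A line $\ell$ is \emph{useful} for a point $y$ if $y\in K(\ell)$ and $\ell$ is not a jump. For a plane $V$, we call a point $y\in P\cap V$ \emph{weak in $V$} if fewer than $1/8$ of the lines of $V$ through $y$ are useful for $y$. Let $\omega(V)$ denote the density in $V$ of the points that are weak in $V$. The next claim is where we use that each line is shared by many planes.

\begin{cl}\label{cl:weak}
For a random plane $V$, we have $\bE\,\omega(V)\le288\eps/(q+1)$.
\end{cl}
\begin{proof}
The expectation equals the probability that $y\in P$ and $y$ is weak in $V$, where $y$ is a random point of $S$ and $V$ is a random plane through $y$. Let $Q$ be the set of points such that at least $1/8$ of the lines through them are jumps. By Claim~\ref{cl:jump} and Lemma~\ref{lem:mixing}\ref{it:points}, the density of $Q$ is at most $256\eps/(q+1)$.

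For $y\in P$, let $u(y)$ be the fraction of the lines through $y$ that are not useful for $y$. Claim~\ref{cl:core}\ref{it:loss} and Claim~\ref{cl:jump} give $\sum_{y\in P}u(y)\le2\eps|S|$. Now fix $y\in P\setminus Q$. Then $u(y)\le1/2+1/8=5/8$ by Claim~\ref{cl:core}\ref{it:half}. If $y$ is weak in $V$, then the corresponding fraction among the $q+1$ lines of $V$ through $y$ exceeds $7/8\ge u(y)+1/4$. By Lemma~\ref{lem:variance} and Chebyshev's inequality, this has probability at most $16u(y)/(q+1)$. Averaging over $y$, we get
\[
\bE\,\omega(V)\le\frac{256\eps}{q+1}+\frac{32\eps}{q+1}.\qedhere
\]
\end{proof}

We now follow a single plane. For a fixed plane $W$ and $t\in[N]$, define
\[
W_t\coloneqq\gamma^tW,\qquad F\coloneqq\clo(W\circ[j]),\qquad Q_t\coloneqq(P\cap W_t)\setminus F,\qquad\sigma\coloneqq\sum_{i\in[N]}\omega(W_i),
\]
and let $\theta_t$ be the density of $Q_t$ in $W_t$.

\begin{cl}\label{cl:repair}
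For every $t\in[N]$, we have $\theta_t\le4j\sigma$.
\end{cl}
\begin{proof}
There is nothing to prove if $\sigma>1/(4j)$. Assume that $\sigma\le1/(4j)$. We show by induction on $t$ that $\theta_t\le2\sigma$. For $t<j$, the set $Q_t$ is empty, so let $t\ge j$.

Fix $i\in\{1,\dots,j\}$. By induction, $\theta_{t-i}\le2\sigma\le1/(2j)$. We apply Lemma~\ref{lem:mixing}\ref{it:lines} in the plane $W_{t-i}$ with $\delta=1/j$. The lines of this plane with more than $(q+1)/j$ points in $Q_{t-i}$ have density at most $8j^2\sigma/(q+1)$. Let $\ell'$ be any other line of $W_{t-i}$. As $K(\ell')\subseteq P$, at most $(q+1)/j$ points of $K(\ell')$ lie outside $F$. By Claim~\ref{cl:core}\ref{it:robust}, the set $K(\ell')\cap F$ spans $K(\ell')$, and hence $K(\ell')\subseteq F$.

Let $\cU$ be the set of lines $\ell$ of $W_t$ such that $K(\gamma^{-i}\ell)\not\subseteq F$ for some $i\in\{1,\dots,j\}$. The map $\gamma^{-i}$ is a bijection from the lines of $W_t$ to the lines of $W_{t-i}$. Using $q\ge100j^2$, we see that the density of $\cU$ among the lines of $W_t$ is at most
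\[
\frac{8j^3\sigma}{q+1}\le\frac{2j^2}{q+1}\le\frac1{16}.
\]
Call a point of $W_t$ \emph{blocked} if at least $1/8$ of the lines of $W_t$ through it belong to $\cU$. By Lemma~\ref{lem:mixing}\ref{it:points}, applied in $W_t$, the blocked points have density at most $2048j^3\sigma/(q+1)^2\le\sigma$.

Let $y\in P\cap W_t$ be neither blocked nor weak in $W_t$. Then some line $\ell$ of $W_t$ is useful for $y$ and does not belong to $\cU$. For this line,
\[
y\in K(\ell)\subseteq\clo\bigl(K(\gamma^{-1}\ell)\cup\dots\cup K(\gamma^{-j}\ell)\bigr)\subseteq F.
\]
Thus every point of $Q_t$ is blocked or weak in $W_t$, and $\theta_t\le\sigma+\omega(W_t)\le2\sigma$.
\end{proof}

Finally, let $W$ and $x$ be random as in the theorem. Each $W_i$ is a random plane, so Claim~\ref{cl:weak} gives $\bE\,\sigma\le288N\eps/(q+1)$. The point $\gamma^tx$ is uniformly distributed in $S$, and given $W$ it is uniformly distributed in $W_t$. By Claim~\ref{cl:core}\ref{it:loss} and Claim~\ref{cl:repair},
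\[
\bP(\gamma^tx\notin F)\le\bP(\gamma^tx\notin P)+\bE\,\theta_t\le2\eps+\frac{1152jN}{q+1}\,\eps\le16\eps.
\]
This completes the proof of the theorem.
\end{proof}

The bound in Theorem~\ref{thm:span} is linear in $r$. It therefore yields an inequality that passes to nonnegative combinations.

\begin{cor}\label{cor:ineq}
Let $j\le N$ be positive integers with $q\ge100jN$, and let $I\subseteq[N]$. For a random point $x$, a random line $\ell$, and a random plane $W$, every $g\in\cC_\kappa$ satisfies
\begin{equation}\label{eq:ineq}
\bE\,g(x\circ I)\le\bE\,g(W\circ[j])+\frac{16\kappa|I|}{j}\cdot\bE\,g(\ell\circ[j]).
\end{equation}
\end{cor}
\begin{proof}
By linearity, we may assume that $g$ is an integer-valued $\kappa$-polymatroid function. We may also generate $x$ as a random point of $W$. With $F=\clo(W\circ[j])$, monotonicity and subadditivity give
\[
g(x\circ I)\le g(F)+\kappa\cdot|\{t\in I\mid\gamma^tx\notin F\}|.
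\]
Since $g(F)=g(W\circ[j])$, the statement follows by taking expectations and applying Theorem~\ref{thm:span}.
\end{proof}

\section{Approximation by matroid rank sums}
\label{sec:approx}

We now evaluate~\eqref{eq:ineq} on the twisted product. Section~\ref{sec:general} gives a bound for general parameters. We specialize it to the size of the ground set in Section~\ref{sec:size}, and to the ranks of the elements in Section~\ref{sec:ranks}.

\subsection{The general bound}
\label{sec:general}

\begin{lem}\label{lem:gap}
Let $d,k,s$ be positive integers with $s\ge k(d+2)/2$, and let $N\coloneqq sk$. Let $(a_0,\dots,a_m)$ be a $(d,N)$-basis with $m\ge2$, and let $q\ge\max\{100kN,\,2(m+1)\}$ be a prime power. If some $g\in\cC_\kappa$ $\alpha$-approximates the twisted product $\varphi$ of~\eqref{eq:twisted}, then
\[
\alpha\ge\frac{k}{68\kappa(d+1)}.
\]
\end{lem}
\begin{proof}
Let $I\coloneqq\{0,k,2k,\dots,(s-1)k\}$, so that $|I|=s$ and $I+[k]=[N]$. Each coordinate hyperplane has density less than $1/q$ in $S$. Hence a random point $x$ has no zero coordinate with probability at least $1/2$, and Theorem~\ref{thm:twist}\ref{it:equal} gives
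\[
\alpha\cdot\bE\,g(x\circ I)\ge\bE\,\varphi(x\circ I)\ge\frac{sk}2.
\]
On the other hand, $g\le\varphi$ and $\psi([k])\le2k$. By Theorem~\ref{thm:twist}\ref{it:upper} and~\eqref{eq:veronese}, every line $\ell$ and every plane $W$ satisfy
\begin{equation}\label{eq:low}
g(\ell\circ[k])\le2k(d+1),\qquad g(W\circ[k])\le k(d+1)(d+2)\le2s(d+1).
\end{equation}
Corollary~\ref{cor:ineq} with $j=k$ now yields
\[
\bE\,g(x\circ I)\le2s(d+1)+32\kappa s(d+1)\le34\kappa s(d+1).
\]
Comparing the two estimates proves the lemma.
\end{proof}

\subsection{Dependence on the size of the ground set}
\label{sec:size}

To keep the ground set small, we fix the dimension and let the degree grow. The case $\kappa=1$ of the next theorem is our main result.

\begin{thm}\label{thm:main}
For every positive integer $n$, there is a linear polymatroid function $\varphi$ on $n$ elements with the following property. If $\kappa$ is a positive integer and some $g\in\cC_\kappa$ $\alpha$-approximates $\varphi$, then
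\[
\alpha\ge\frac{n^{1/35}}{3000\,\kappa}.
\]
\end{thm}
\begin{proof}
If $n<4^{35}$, then the bound is less than $1$, and any nonzero linear polymatroid function works. Otherwise, let $h\ge2$ be the largest even integer with $2h\le n^{1/35}$. Then $n^{1/35}<2(h+2)\le4h$. Set
\[
m=5,\qquad d=5(h-1),\qquad k=h^2/2,\qquad s=3hk,\qquad N=sk=3h^5/4.
\]
Note that $s\ge k(d+2)/2$. Every element of $[N]$ has at most five digits in base $h$, and the sum of its digits is at most $d$. Hence $(0,1,h,h^2,h^3,h^4)$ is a $(d,N)$-basis. By Bertrand's postulate, there is a prime $q$ with $100kN\le q\le200kN=75h^7$. The number of points of $\PG(5,q)$ is at most
\[
2q^5\le2\cdot75^5h^{35}\le(2h)^{35}\le n.
\]
Let $\varphi$ be the twisted product with these parameters, extended to $n$ elements by assigning the zero subspace to the new elements. If $g\in\cC_\kappa$ $\alpha$-approximates $\varphi$, then we can apply Lemma~\ref{lem:gap} to the restriction of $g$ to the points of $\PG(5,q)$. As $d+1\le5h$, we obtain
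\[
\alpha\ge\frac{h^2/2}{68\kappa\cdot5h}=\frac{h}{680\kappa}\ge\frac{n^{1/35}}{2720\kappa}.\qedhere
\]
\end{proof}

\begin{rem}
Each value of $\varphi$ is the rank of an explicit matrix of size polynomial in $n$. Furthermore, $\varphi\cdot\log q$ is an entropy function. Indeed, take a uniformly random homogeneous polynomial of degree $d$, and assign to the point represented by $z$ the tuple of its values at $z,\Gamma z,\dots,\Gamma^{k-1}z$. So matroid rank sums lose a polynomial factor even on entropy functions.
\end{rem}

\begin{rem}\label{rem:singletons}
Add $k$ to the value of $\varphi$ on every nonempty set. The result is a polymatroid function whose singleton values all lie between $k$ and $2k$. The bounds in~\eqref{eq:low} grow by a factor of at most $3/2$, so the lower bound on $\alpha$ remains valid up to this factor. Consequently, the approximation factor cannot be bounded in terms of the ratio of the largest and smallest singleton values. A bound of that form is mentioned in passing in the last section of~\cite{ddsss}. It is valid for integer-valued functions when the smallest singleton value is replaced by $1$; see Theorem~\ref{thm:tight}.
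\end{rem}

Theorem~\ref{thm:main} shows that a constant-factor approximation requires generators whose elements have polynomially large rank. Polynomially large rank is also enough. The proof combines two standard devices: grouping the elements by their values, as in~\cite{bdfknr}, and making a function strictly submodular before rounding it.

\begin{prop}\label{prop:height}
Every polymatroid function $\varphi$ on a set $S$ of $n\ge2$ elements is $6$-approximated by a member of $\cC_{2n^3}$.
\end{prop}
\begin{proof}
For $i\in\bZ$, let $S_i\coloneqq\{x\in S\mid n^i\le\varphi(x)<n^{i+1}\}$. We first show that
\begin{equation}\label{eq:buckets}
\varphi(X)\le\sum_i\varphi(X\cap S_i)\le3\varphi(X).
\end{equation}
The first inequality is subadditivity. For the second, we may assume that $X$ meets some $S_i$; let $p$ be the largest such index. The terms with $i=p$ and $i=p-1$ are each at most $\varphi(X)$. The remaining terms sum to at most $n\cdot n^{p-1}\le\varphi(X)$.

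For $X\subseteq S_i$, define $g_i(X)\coloneqq\lfloor n^{2-i}\varphi(X)\rfloor+|X|(2n-|X|)$. This function is integer-valued, increasing, and zero on the empty set. For distinct $a,b\in S_i\setminus X$, consider
\[
g_i(X\cup a)+g_i(X\cup b)-g_i(X)-g_i(X\cup\{a,b\}).
\]
The rounded terms contribute more than $-2$, and the quadratic terms contribute exactly $2$. Hence $g_i$ is submodular. For nonempty $X\subseteq S_i$, we have $1\le|X|(2n-|X|)\le n^2\le n^{2-i}\varphi(X)$, and so
\[
\varphi(X)\le n^{i-2}g_i(X)\le2\varphi(X).
\]
In particular, $g_i(x)\le2n^3$ for $x\in S_i$. By~\eqref{eq:buckets}, the function $g(X)\coloneqq\frac16\sum_in^{i-2}g_i(X\cap S_i)$ satisfies $g\le\varphi\le6g$.
\end{proof}

\subsection{Dependence on the ranks of the elements}
\label{sec:ranks}

If the size of the ground set is not restricted, then we can take degree $1$ and let the dimension grow. The resulting lower bound matches the elementary upper bound up to a constant.

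\begin{thm}\label{thm:tight}
Let $\kappa\le k$ be positive integers. Every member of $\cC_k$ is $(k/\kappa)$-approximated by a member of $\cC_\kappa$. On the other hand, there is a linear $k$-polymatroid function that is not $\alpha$-approximated by any member of $\cC_\kappa$ for $\alpha<k/(136\kappa)$.
\end{thm}
\begin{proof}
For the first statement, it suffices to treat an integer-valued $k$-polymatroid function $\varphi$. Let $g$ be the function of Proposition~\ref{prop:edmonds}. It is an integer-valued $\kappa$-polymatroid function with $g\le\varphi$. If the minimum defining $g(X)$ is attained at $T$, then
\[
\varphi(X)\le\varphi(T)+k|X\setminus T|\le\frac k\kappa\cdot g(X).
\]

For the second statement, take $d=1$, $s=2k$, and $m=N=2k^2$. The sequence $(0,1,\dots,m)$ is a $(1,N)$-basis. For any prime $q\ge100kN$, Lemma~\ref{lem:gap} gives the required bound.
\end{proof}

\section{Conclusions and open problems}
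\label{sec:open}

We have shown that matroid rank sums approximate polymatroid functions only within a polynomial factor, and that for integer-valued $k$-polymatroid functions the worst-case factor is linear in $k$. The examples are twisted products of a matroid and a coverage function. The inequality they violate rests on submodularity and integrality alone.

The following questions remain open.

\begin{enumerate}\itemsep0em
\item What is the optimal exponent in Theorem~\ref{thm:main}? We do not expect it to be $1/35$. The proof uses only second moments, which forces the field to be large.
\item Does a polynomial lower bound hold for sums of increasing gross substitutes valuations? These form a larger cone than $\cC_1$. Their positive marginal values can be arbitrarily small, so Claims~\ref{cl:core} and~\ref{cl:jump} do not apply to them.
\item What is the smallest $\kappa=\kappa(n)$ for which $\cC_\kappa$ approximates all polymatroid functions on $n$ elements within a constant factor? Our results place it between $\Omega(n^{1/35})$ and $2n^3$.
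\end{enumerate}

\end{document}
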